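# The Feinberg–Piunovskiy Theorem for controlled diffusions: eliminating relaxed controls without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Feinberg–Piunovskiy Theorem, recently extended by Dufour and Prieto-Rumeau, shows that randomization is unnecessary in an atomless, uniformly absorbing Markov decision process with finitely many criteria. We prove its counterpart for diffusions with controlled drift and controlled volatility, in every dimension. The coefficients are merely Borel measurable. The only structural hypothesis is that, at each state, the diffusion matrices of two distinct actions have no common null vector. Every performance vector of a relaxed control is then attained exactly by a single deterministic Markov feedback, and by a stationary one in discounted and absorbing models. Filippov's convexity condition can therefore be removed from the existence theory for constrained nondegenerate problems. The proof describes the extreme points of constrained sets of occupation measures. It rests on a new second-order estimate for nondivergence operators, which requires neither continuity nor uniform ellipticity.

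## 1 Introduction

This paper deals with a diffusion in $\mathbb R^n$,
$$dX_t=b(t,X_t,A_t)\,dt+\sigma(t,X_t,A_t)\,dW_t ,$$
with a fixed initial distribution and $d$ expected total rewards. Policies are understood in the weak, relaxed sense: at each time the controller chooses a probability measure on the actions, and the generator is averaged accordingly. We write $\mathbf\Pi$ for the set of policies and $\mathcal R(\pi)\in\mathbb R^d$ for the performance vector of $\pi$. A class of policies is *sufficient* if it attains every point of $\mathcal R(\mathbf\Pi)$.

In discrete time, Feinberg and Piunovskiy proved that deterministic Markov policies are sufficient for atomless models [18]. They also proved that deterministic stationary policies are sufficient if the model is moreover uniformly absorbing [19]. Dufour and Prieto-Rumeau [12] extended the latter theorem to measurable state spaces by studying the extreme points of constrained sets of occupation measures; see also [13]. They perturb a randomized policy at one time step and apply Lyapunov's convexity theorem.

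In continuous time more is at stake. A relaxed control represents infinitely fast switching, and it cannot be implemented by drawing an action at random. Compactness methods produce optimal relaxed controls [4, 15, 20, 24]. To obtain an ordinary control, one usually assumes Filippov's condition: the sets $\{(b,\sigma\sigma^\top,r)(t,x,a):a\in\mathbf A\}$, or one-sided versions of them, are convex [14, 20, 25, 26]. This excludes every nontrivial finite action set. Without it, the chattering lemma gives only approximations; see [28] for a recent instance.

Two exceptions are classical. With a single criterion and regular data, an optimal feedback can be read off a sufficiently smooth solution of the Bellman equation [23]. When the volatility is nondegenerate and *uncontrolled*, convexity is not needed for a single criterion [9]. In that setting, extreme occupation measures and constrained problems are studied in [2, 8], and nonrandomized optimal controls for a constrained ergodic problem appear in [3]. When the volatility is controlled, Girsanov's theorem is unavailable. Moreover, a feedback makes the diffusion matrix discontinuous, so that even weak uniqueness can fail [29].

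We call the model *nondegenerate* if, at every $(t,x)$, the matrices $\sigma\sigma^\top$ of two distinct actions have no common null vector. This holds in particular if $\sigma$ is invertible at every point. Our first objective is to describe the extreme points of the set of occupation measures satisfying finitely many integral constraints. We establish the following.

a) Let $\mathcal L$ be an elliptic or parabolic operator with measurable coefficients, and let $m$ be a nonnegative solution of the adjoint equation. If $\mathcal Lu_k\to0$ in $L^1(m)$, then $\nabla u_k$ and $D^2u_k$ tend to zero in measure on the set where the diffusion matrix is invertible (Theorem 3.3).

b) In an arbitrary model, an extreme point randomizes only where its averaged diffusion matrix is singular. In a nondegenerate model it is deterministic (Theorem 3.5).

Our second objective is sufficiency. For nondegenerate models we prove the following.

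1) Deterministic Markov policies are sufficient (Theorem 4.1). No convexity, compactness, continuity, uniform ellipticity or uniqueness is assumed. If $\sigma$ depends only on the action, nondegeneracy is also necessary for this to hold for all drifts and rewards (Proposition 4.3).

2) The chattering lemma is exact for marginals: every relaxed control has the same occupation measure as some ordinary control (Theorem 4.2).

3) In discounted and absorbing models, the feedback can be taken stationary (Theorem 5.2). The same holds for steady-state rewards (Theorem 5.3).

4) Suppose that the action set is compact and that the data are bounded, uniformly elliptic, measurable in the state and continuous in the action. Then every feasible constrained problem has an optimal deterministic feedback (Theorem 5.4).

To our knowledge, these results are new for controlled volatility even when the data are smooth and uniformly elliptic.

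The use of constrained extreme points follows [12], and the duality criterion for extremality is that of Douglas [11]. For uniformly elliptic operators, a) is related to Lin's $W^{2,\varepsilon}$ estimate [27]. Our proof is different. It transfers the weak type $(1,1)$ inequality from constant to arbitrary coefficients, using Kato's inequality [21] and the fixed point argument behind Ky Fan's minimax inequality [17]. The variational inequality solved in this way was suggested by partial balayage. The passage from a weak type bound to bounded perturbations was suggested by Uy's theorem [31].

The rest of this section fixes notation and recalls three known results. Section 2 presents the model, and Section 3 studies extreme points. Sections 4 and 5 treat Markov and stationary policies respectively.

**Notation and terminology.** Measures are nonnegative unless called signed, and $\mu(f)=\int f\,d\mu$. For a kernel $\gamma$ we write $m\otimes\gamma$ for $m(d\xi)\gamma(da|\xi)$. The symbol $|\cdot|$ denotes the Euclidean norm of a vector or matrix, or the Lebesgue measure of a set. We put $q:M=\operatorname{tr}(qM)$. The operators $\nabla$, $\operatorname{div}$ and $D^2$ act on the variable $x$ only. Constants $C$ may change from line to line.

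A parameter $\kappa\in\{0,1\}$ lets us treat elliptic and parabolic equations together. Let $B_\rho$ be the open ball of radius $\rho$ centred at $0\in\mathbb R^n$.

- If $\kappa=0$, then $\mathbf X=\mathbb R^n$, $\xi=x$ and $Q_\rho=B_\rho$.
- If $\kappa=1$, then $\mathbf X=\mathbb R^{1+n}$, $\xi=(t,x)$ and $Q_\rho=(-\rho^2,\rho^2)\times B_\rho$.

Thus $|Q_\rho|=\rho^N|Q_1|$ with $N=n+2\kappa$. The sets $Q_\rho(\xi)=\xi+Q_\rho$ are the balls of a metric for which Lebesgue measure is doubling. The Lebesgue differentiation theorem, for functions and for Radon measures, therefore holds along them.

**Theorem 1.1** (Superposition principle [6, Theorem 1.1]). *Let $L=q:D^2+b\cdot\nabla$ have Borel coefficients on $[0,T]\times\mathbb R^n$, with $q$ symmetric and nonnegative definite. Let $(m_t)$ be a weakly continuous curve of probability measures such that*
$$\int_0^T m_t\Big(\frac{|q|}{1+|x|^2}+\frac{|b|}{1+|x|}\Big)dt<\infty,\qquad m_t(f)=m_0(f)+\int_0^tm_s(Lf)\,ds\quad(f\in C_c^\infty(\mathbb R^n)).$$
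*Then the martingale problem for $L$ has a solution on $C([0,T];\mathbb R^n)$ with marginals $m_t$.*

**Theorem 1.2** (Absolute continuity [5, Theorems 2.1 and 3.1]). *Let $m$ be a finite measure on $\mathbf X$, and let $q$ be a locally $m$-integrable field of symmetric nonnegative definite matrices. Suppose that for each bounded open set $O$,*
$$|m(\kappa\partial_tf+q:D^2f)|\le C_O(\sup|f|+\sup|\nabla f|)\qquad(f\in C_c^\infty(O)).$$
*Then the restriction of $m$ to $\{\det q>0\}$ is absolutely continuous with respect to Lebesgue measure.*

**Theorem 1.3** (Calderón–Zygmund inequality; see [16] and [30, Chapter I]). *Let $L_0=\kappa\partial_t+q_0:D^2$, where $q_0$ is constant and positive definite. The standard fundamental solution $\Gamma$ of the adjoint $L_0^*$ is smooth off the origin, and $\Gamma$ and $\nabla\Gamma$ are locally integrable. If $P$ is one of the operators $\kappa\partial_t$, $\partial_{x_i}\partial_{x_j}$, then*
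$$|\{|P(\Gamma*f)|>\theta\}|\le C\|f\|_{L^1}/\theta\qquad(f\in C_c^\infty(\mathbf X),\ \theta>0).$$

## 2 The controlled diffusion model

This section defines policies, the classes of models that we consider, and the linear equations satisfied by occupation measures.

### 2.1 The model

A model $\mathsf M$ is given by the following data.

- A Borel action space $\mathbf A$ and sets $\mathbf A(t,x)\subset\mathbf A$ for $(t,x)\in\mathbb R_+\times\mathbb R^n$. The set $\mathbf K=\{(t,x,a):a\in\mathbf A(t,x)\}$ is Borel. A *selector* is a Borel map $\phi$ with $\phi(t,x)\in\mathbf A(t,x)$, and we assume that a selector $\phi_0$ exists.
- Borel coefficients $b:\mathbf K\to\mathbb R^n$ and $\sigma:\mathbf K\to\mathbb R^{n\times n}$.
- An initial distribution $\eta$ on $\mathbb R^n$, which may be a Dirac mass.
- A Borel reward $r:\mathbf K\to\mathbb R^d$.

We set
$$q=\tfrac12\sigma\sigma^\top,\qquad Lf=q:D^2f+b\cdot\nabla f,\qquad V=1+\frac{|q|}{1+|x|^2}+\frac{|b|}{1+|x|}.$$
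The weight $V$ is bounded if $b$ and $\sigma$ have linear growth in $x$, uniformly in $(t,a)$. A subscript $\gamma$, as in $q_\gamma$ or $L_\gamma$, denotes integration of the action against a kernel $\gamma$. A subscript $\phi$ refers to $\gamma=\delta_\phi$.

**Definition 2.1.** A *controlled process* consists of a filtered probability space, a continuous adapted process $X$, and a progressively measurable process $\Lambda$ such that $\Lambda_t$ is a probability measure on $\mathbf A(t,X_t)$. Its *occupation measure* is the measure
$$h\mapsto\mathbb E\int_0^\infty\!\!\int_{\mathbf A}h(t,X_t,a)\,\Lambda_t(da)\,dt .$$
We require that this measure integrate $V\mathbf 1_{\{t\le T\}}$ for all $T<\infty$, and that
$$f(X_t)-\int_0^t\!\!\int_{\mathbf A}Lf(s,X_s,a)\,\Lambda_s(da)\,ds$$
be a martingale for all $f\in C_c^\infty(\mathbb R^n)$.

A *policy* $\pi\in\mathbf\Pi$ is a controlled process with $X_0\sim\eta$ whose occupation measure $\mu_\pi$ integrates $|r|$. Its performance vector is $\mathcal R(\pi)=\mu_\pi(r)$. A policy is called

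- *ordinary* if $\Lambda_t=\delta_{A_t}$ for an $\mathbf A$-valued process $A$;
- *deterministic Markov* if $\Lambda_t=\delta_{\phi(t,X_t)}$ for a selector $\phi$, and $X$ is a Markov process;
- *deterministic stationary* if, in addition, $\phi$ does not depend on $t$.

The last two classes are denoted by $\mathbb D^M$ and $\mathbb D$.

As usual in the weak formulation, the solution $X$ is part of the policy. If the closed-loop equation is well posed, then $\phi$ determines the law of $X$. Otherwise our theorems provide a feedback together with one Markov weak solution, which is not claimed to be strong Markov or time-homogeneous.

### 2.2 Nondegenerate, discounted and absorbing models

**Definition 2.2.** The model is *nondegenerate* if $q(t,x,a)+q(t,x,a')$ is invertible for all $(t,x)$ and all distinct $a,a'\in\mathbf A(t,x)$.

Nothing is required where only one action is available. Finite horizon problems are therefore included. For $t\ge T$, allow a single action and set $b=0$, $\sigma=0$ and $r=r_T(x)\mathbf 1_{[T,T+1]}(t)$, where $r_T$ is the terminal reward.

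**Definition 2.3.** The model is *homogeneous* if $\mathbf A(t,x)$, $b$ and $\sigma$ do not depend on $t$; we then take $\phi_0$ independent of $t$. A homogeneous model with $r=e^{-\lambda t}r_0(x,a)$ is called

- *discounted* if $\lambda>0$, in which case we put $\Delta=\emptyset$;
- *$\Delta$-absorbing*, for a closed set $\Delta\subset\mathbb R^n$, if $\lambda=0$ and two conditions hold. First, on $\Delta$ there is a single action and $b,\sigma,r_0$ vanish. Second, no controlled process, whatever its initial law, satisfies $\mathbb P(X_t\in\Delta)=0$ for all $t$.

The standard absorbing example is a diffusion with bounded, uniformly elliptic coefficients that is stopped on leaving a smooth bounded domain.

### 2.3 Occupation measures

By Itô's formula, $\bar\mu=\mu_\pi$ solves the forward equation
$$\bar\mu(\partial_tf+Lf)+\eta(f(0,\cdot))=0\qquad(f\in C_c^\infty(\mathbb R^{1+n})).\tag{2.1}$$
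We will use cutoffs $\chi_R(x)=\chi_1(x/R)$ for $R\ge1$, where $\chi_1\in C_c^\infty(B_2)$ takes values in $[0,1]$ and equals $1$ on $B_1$. They satisfy
$$|L\chi_R|\le CV\mathbf 1_{\{|x|\ge R\}}.\tag{2.2}$$

**Lemma 2.4.** *Let $\bar\mu=\bar m\otimes\gamma$ solve (2.1), where $\gamma(\mathbf A(t,x)|t,x)=1$ and $\bar\mu(V\mathbf 1_{\{t\le T\}})<\infty$ for all $T$. Then $\bar\mu$ is the occupation measure of a controlled process on $C(\mathbb R_+;\mathbb R^n)$ with $X_0\sim\eta$ and $\Lambda_t=\gamma(\cdot|t,X_t)$.*

*Proof.* Test (2.1) with $\psi(t)\chi_R(x)$ and let $R\to\infty$. By (2.2), the time marginal of $\bar m$ has distributional derivative $\delta_0$, so it is Lebesgue measure on $\mathbb R_+$. Write $\bar m=dt\,m_t(dx)$. For $t$ outside a null set,
$$m_t(f)=\eta(f)+\int_0^tm_s(L_\gamma f)\,ds\qquad(f\in C_c^\infty(\mathbb R^n)).$$
Taking $f=\chi_R$ shows that these $m_t$ are tight on bounded time intervals. Hence $(m_t)$ has a weakly continuous version with $m_0=\eta$. Apply Theorem 1.1 on each interval $[k,k+1]$. Then concatenate the solutions, making past and future conditionally independent given the state at each integer time. Concatenation preserves the marginals and the martingale property. ∎

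All our criteria will be reduced to one equation. If $\kappa=1$, we regard $\mathbf K$ as a subset of $\mathbf X\times\mathbf A$. The value $\kappa=0$ is used only for homogeneous models, and we then drop the variable $t$ from $\mathbf K$.

**Definition 2.5.** Fix $\kappa$, a locally bounded Borel function $c:\mathbf X\to\mathbb R_+$ and a finite measure $\nu$ on $\mathbf X$. Put $\mathcal Lf=\kappa\partial_tf+Lf-cf$. We denote by $\mathcal C$ the set of measures $\mu$ on $\mathbf K$ with $\mu(V)<\infty$ that solve the *characteristic equation*
$$\mu(\mathcal Lf)+\nu(f)=0\qquad(f\in C_c^\infty(\mathbf X)).$$
For a Borel function $g:\mathbf K\to\mathbb R^l$ and $\alpha\in\mathbb R^l$, let
$$\mathcal C(g,\alpha)=\{\mu\in\mathcal C:\ \mu(|g|)<\infty,\ \mu(g)=\alpha\}.$$
We call $\mu$ *deterministic* if $\mu=m\otimes\delta_\phi$ for a selector $\phi$.

## 3 Extreme points under integral constraints

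We first prove the analytic result a) and then apply it to the sets $\mathcal C(g,\alpha)$.

### 3.1 A second-order estimate without uniform ellipticity

There is no control in this subsection. Let $m$ and $\nu$ be finite measures on $\mathbf X$, and let
$$\mathcal L=\kappa\partial_t+q:D^2+b\cdot\nabla-c .$$
The coefficients are Borel and locally $m$-integrable, $q$ is symmetric and nonnegative definite, and $c\ge0$. We assume that
$$m(\mathcal Lf)+\nu(f)=0\qquad(f\in C_c^\infty(\mathbf X)).\tag{3.1}$$

The first lemma is a form of Kato's inequality.

**Lemma 3.1.** *If $v\in C_c^\infty(\mathbf X)$ and $\beta:\mathbb R\to[-1,1]$ is smooth and nondecreasing, then $m(\beta(v)\mathcal Lv)\le|\nu(v)|$.*

*Proof.* The function $B(y)=\int_0^y(\beta(s)-\beta(0))\,ds$ is convex and satisfies $0\le B(y)\le yB'(y)$. Therefore $B(v)\in C_c^\infty(\mathbf X)$ and
$$\mathcal L B(v)=B'(v)\mathcal Lv+B''(v)\,q\nabla v\cdot\nabla v+c\,\big(vB'(v)-B(v)\big)\ge B'(v)\mathcal Lv .$$
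By (3.1), $m(B'(v)\mathcal Lv)\le-\nu(B(v))\le0$. Hence $m(\beta(v)\mathcal Lv)\le\beta(0)\,m(\mathcal Lv)=-\beta(0)\,\nu(v)$. ∎

For $Q=Q_\rho(\xi)$, define the convex symmetric set
$$\mathcal Z(Q)=\{z\in C_c^\infty(Q):\ |D^2z|\le1,\ |\kappa\partial_tz|\le1\}.$$
Its elements satisfy $|\nabla z|\le\rho$ and $|z|\le\rho^2$. Its closure in the uniform norm is therefore compact.

The next lemma concerns constant coefficients. It is a variant of Allard's strong constancy lemma [1]; see also [10].

**Lemma 3.2.** *Let $L_0$ be as in Theorem 1.3. There is a constant $C_0$, depending only on $L_0$, with the following property. Let $\theta\in(0,1/4)$ and $\delta\ge0$, and let $s:Q_1\to[-1,1]$ be a Borel function such that*
$$\int_{Q_\theta}s\,d\xi=0\qquad\text{and}\qquad\Big|\int sL_0z\,d\xi\Big|\le\delta|Q_1|\quad(z\in\mathcal Z(Q_1)).$$
*Then*
$$\frac1{|Q_\theta|}\int_{Q_\theta}|s|\,d\xi\le C_0\big(\theta+\delta\,\theta^{-N-1}\big).$$

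*Proof.* Let $(P_j)$ be the list of operators in Theorem 1.3. The functional $(P_jz)_j\mapsto\int sL_0z\,d\xi$ has norm at most $C\delta$ for the uniform norm. The Hahn–Banach and Riesz theorems give signed measures $\zeta_j$, of total variation at most $C\delta$, such that
$$L_0^*s=\sum_jP_j\zeta_j\quad\text{in }Q_1 .$$
We will show that this identity and the bound $|s|\le1$ imply
$$\frac1{|Q_\theta|^2}\iint_{Q_\theta\times Q_\theta}|s(\xi)-s(\xi')|\,d\xi\,d\xi'\le C\big(\theta+\delta\,\theta^{-N-1}\big).\tag{3.2}$$
The lemma follows because $s$ has mean zero on $Q_\theta$. By mollification, it is enough to prove (3.2) when $s$ and the $\zeta_j$ are smooth and the identity holds in $Q_{3/4}$.

Fix $\chi\in C_c^\infty(Q_{3/4})$ equal to $1$ on $Q_{1/2}$. Then $\chi s=\Gamma*L_0^*(\chi s)=h_1+h_2$, where
$$h_1=\Gamma*\big[2\operatorname{div}(s\,q_0\nabla\chi)-sL_0\chi\big],\qquad h_2=\sum_j\Gamma*(\chi P_j\zeta_j).$$
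The functions $s\,q_0\nabla\chi$ and $sL_0\chi$ are bounded by $C$ and vanish on $Q_{1/2}$. Since $\Gamma$ is smooth off the origin, $h_1$ is $C$-Lipschitz on $Q_{1/4}$.

By Leibniz's rule,
$$\chi P_j\zeta_j=P_j(\chi\zeta_j)+\operatorname{div}F_j+f_j ,$$
where $F_j$ and $f_j$ are supported in $Q_{3/4}$ and have $L^1$ norm at most $C\delta$. Apply the weak type inequality to the first term. For the other two, use the local integrability of $\nabla\Gamma$ and $\Gamma$. This gives $|Q_1\cap\{|h_2|>\theta\}|\le C\delta/\theta$.

Thus $|s-h_1(0)|\le C\theta$ on $Q_\theta$, outside a set of measure at most $C\delta/\theta$. Together with $|s|\le1$, this proves (3.2). ∎

We can now prove the main result of this subsection. The idea is that, when $\mathcal Lu$ is small in $L^1(m)$, the function $u$ *coincides* on most of a small cylinder with a function whose second derivatives are bounded.

**Theorem 3.3.** *Assume (3.1), and let $G=\{\det q>0\}$. Then the restriction of $m$ to $G$ is absolutely continuous. If $u_k\in C_c^\infty(\mathbf X)$ and $m(|\mathcal Lu_k|)\to0$, then $\nabla u_k\to0$ and $D^2u_k\to0$ in $m$-measure on $G$.*

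*Proof.* The first assertion follows from (3.1) and Theorem 1.2. Let $p$ be a finite Borel density of the absolutely continuous part of $m$.

*Step 1: freezing the coefficients.* Take $\xi_0\in G\cap\{p>0\}$ and put
$$p_0=p(\xi_0),\qquad q_0=q(\xi_0),\qquad L_0=\kappa\partial_t+q_0:D^2,\qquad Q=Q_\rho(\xi_0).$$
With $\|\cdot\|$ denoting the total variation measure, define $e(\rho)$ by
$$e(\rho)|Q|=\|m-p_0\,d\xi\|(Q)+\|q\,m-p_0q_0\,d\xi\|(Q)+\rho\int_Q|b|\,dm+\rho^2\int_Qc\,dm+\rho^2\nu(Q).$$
By the differentiation theorem, $e(\rho)\to0$ as $\rho\to0$ for Lebesgue-almost every such $\xi_0$. Fix a point with this property. For $z\in\mathcal Z(Q)$ and any Borel function $s$ with $|s|\le1$,
$$\Big|m(s\mathcal Lz)-p_0\int sL_0z\,d\xi\Big|\le e(\rho)|Q|,\qquad|\nu(z)|\le e(\rho)|Q| .\tag{3.3}$$

*Step 2: a variational inequality.* Fix $\rho\le1$, $\theta\in(0,1/4)$, $u\in C_c^\infty(\mathbf X)$ and $\varepsilon>0$. Put $Q'=Q_{\theta\rho}(\xi_0)$, and let $\overline{\mathcal Z}$ be the uniform closure of $\mathcal Z(Q)$. For $z\in\overline{\mathcal Z}$ define
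$$s_z=\tanh\big((u-z-\tau_z)/\varepsilon\big),$$
where $\tau_z$ is the unique constant for which $\int_{Q'}s_z\,d\xi=0$. By monotonicity, $|\tau_z|\le\sup|u|+1$ and $|\tau_z-\tau_{z'}|\le\sup|z-z'|$. In particular, $z\mapsto s_z$ is continuous for the uniform norm.

Let $M=2m(|\mathcal Lu|)+e(\rho)|Q|$. For $z\in\mathcal Z(Q)$, apply Lemma 3.1 to $v=u-z$. Since $|\nu(u)|=|m(\mathcal Lu)|$, we obtain
$$-m(s_z\mathcal Lz)\le m(|\mathcal Lu|)+|\nu(u)|+|\nu(z)|\le M.\tag{3.4}$$
We claim that some $z\in\overline{\mathcal Z}$ satisfies
$$-m(s_z\mathcal Lz')\le M\qquad\text{for all }z'\in\mathcal Z(Q).\tag{3.5}$$

Suppose not. Then the relatively open sets $\{z:-m(s_z\mathcal Lz')>M\}$, indexed by $z'\in\mathcal Z(Q)$, cover the compact set $\overline{\mathcal Z}$. Choose a finite subcover, indexed by $z_1,\dots,z_J$, and a continuous partition of unity $(\psi_j)$ subordinate to it. The map $z\mapsto\sum_j\psi_j(z)z_j$ sends the convex hull of $z_1,\dots,z_J$ into itself. By Brouwer's theorem it has a fixed point $z$. This point belongs to $\mathcal Z(Q)$ and satisfies
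$$-m(s_z\mathcal Lz)=-\sum_j\psi_j(z)\,m(s_z\mathcal Lz_j)>M .$$
This contradicts (3.4), so the claim holds.

*Step 3: the coincidence set.* Let $z_\varepsilon$ satisfy (3.5). Since $\mathcal Z(Q)$ is symmetric, (3.3) and (3.5) give
$$\Big|\int s_{z_\varepsilon}L_0z'\,d\xi\Big|\le\delta|Q|\quad(z'\in\mathcal Z(Q)),\qquad\text{where }\ \delta=\frac2{p_0}\Big(e(\rho)+\frac{m(|\mathcal Lu|)}{|Q|}\Big).$$
Rescale $Q$ to $Q_1$, dividing test functions by $\rho^2$, and apply Lemma 3.2. As $\tanh1>1/2$, we get
$$|Q'\cap\{|u-z_\varepsilon-\tau_{z_\varepsilon}|>\varepsilon\}|\le2C_0\big(\theta+\delta\,\theta^{-N-1}\big)|Q'| .$$
The right-hand side does not depend on $\varepsilon$. Let $\varepsilon\to0$ along a sequence for which $z_\varepsilon\to z$ uniformly and $\tau_{z_\varepsilon}\to\tau$. By Fatou's lemma, the same bound holds for $|Q'\cap\{u\ne z+\tau\}|$.

As a function of $x$, for each fixed $t$ if $\kappa=1$, the limit $z$ belongs to $W^{2,\infty}$. It satisfies $|\nabla z|\le1$ and $|D^2z|\le1$ almost everywhere. The gradient of a Lipschitz function vanishes almost everywhere on each level set. Using this fact twice, we find that $\nabla u=\nabla z$ and $D^2u=D^2z$ almost everywhere on $\{u=z+\tau\}$. Consequently,
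$$|Q'\cap\{|\nabla u|+|D^2u|>2\}|\le2C_0\big(\theta+\delta\,\theta^{-N-1}\big)|Q'| .\tag{3.6}$$

*Step 4: conclusion.* Let $E_k=\{|\nabla u_k|+|D^2u_k|>2\}$. Let $\omega$ be any weak-star limit in $L^\infty(\mathbf X,d\xi)$ of a subsequence of $(\mathbf 1_{E_k})$. By (3.6),
$$\frac1{|Q_{\theta\rho}|}\int_{Q_{\theta\rho}(\xi_0)}\omega\,d\xi\le2C_0\Big(\theta+\frac{2e(\rho)}{p_0}\,\theta^{-N-1}\Big).$$
If $\xi_0$ is also a Lebesgue point of $\omega$, letting $\rho\to0$ and then $\theta\to0$ gives $\omega(\xi_0)=0$. So $\omega=0$ almost everywhere on $G\cap\{p>0\}$.

Every subsequence of $(\mathbf 1_{E_k})$ has a weak-star convergent subsequence. Therefore
$$m(E_k\cap G)=\int_G\mathbf 1_{E_k}\,p\,d\xi\longrightarrow0 .$$
Applying this to every constant multiple of the sequence $(u_k)$ completes the proof. ∎

### 3.2 Extreme points are deterministic

We return to the setting of Definition 2.5.

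**Definition 3.4.** The *index* of $\mu\in\mathcal C$ is the dimension of the vector space
$$\mathcal N(\mu)=\{\psi\in L^\infty(\mu):\ \mu(\psi\,\mathcal Lf)=0\text{ for all }f\in C_c^\infty(\mathbf X)\}.$$

In discrete time, the analogous space describes the face generated by $\mu$; see [13].

**Theorem 3.5.**

(a) *Every extreme point of $\mathcal C(g,\alpha)$ has index at most $l$.*

(b) *If $\mu=m\otimes\gamma\in\mathcal C$ has finite index, then $\gamma(\cdot|\xi)$ is a Dirac mass for $m$-almost every $\xi$ in $G=\{\det q_\gamma>0\}$.*

(c) *If the model is nondegenerate, every $\mu\in\mathcal C$ of finite index is deterministic.*

*Proof.* (a) If the index of $\mu$ exceeds $l$, there is a nonzero $\psi\in\mathcal N(\mu)$ with $|\psi|\le1$ and $\mu(\psi g)=0$. Then $\mu$ is the midpoint of the distinct measures $(1\pm\psi)\mu\in\mathcal C(g,\alpha)$.

(b) The measure $m$ and the averaged operator $\mathcal L_\gamma$ satisfy (3.1). Here the averaged coefficients are set to zero on the $m$-null set where they are undefined.

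Let $\mathcal W$ be the closure of $\{\mathcal Lf:f\in C_c^\infty(\mathbf X)\}$ in $L^1(\mu)$. Its annihilator is $\mathcal N(\mu)$, so $\mathcal W$ has finite codimension. Let $\mathcal Y\subset L^1(\mu)$ be the space of bounded functions $h$ that vanish for $\xi\notin G$ and satisfy $h_\gamma=0$ almost everywhere.

We claim that $\mathcal W\cap\mathcal Y=\{0\}$. Suppose that $\mathcal Lu_k\to h\in\mathcal Y$ in $L^1(\mu)$. Integrating out the action gives $\mathcal L_\gamma u_k\to0$ in $L^1(m)$. By Theorem 3.3,
$$\mathcal Lu_k=\mathcal L_\gamma u_k+(q-q_\gamma):D^2u_k+(b-b_\gamma)\cdot\nabla u_k$$
tends to zero in $\mu$-measure on $\{\xi\in G\}$. Hence $h=0$, which proves the claim.

It follows that $\mathcal Y$ is finite-dimensional. Suppose that it contains some $h\ne0$. The set $\{|h|_\gamma>0\}\subset G$ has positive $m$-measure, and $m$ is absolutely continuous on $G$. So this set contains infinitely many disjoint Borel sets $E_i$ of positive measure. The functions $\mathbf 1_{E_i}(\xi)h(\xi,a)$ are linearly independent elements of $\mathcal Y$, a contradiction. Thus $\mathcal Y=\{0\}$.

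Finally, take a Borel injection $\iota:\mathbf A\to[0,1]$. The function $\mathbf 1_G(\xi)(\iota(a)-\iota_\gamma(\xi))$ belongs to $\mathcal Y$, so it vanishes $\mu$-almost everywhere. This proves (b).

(c) For $m$-almost every $\xi\notin G$, there is a vector $v\ne0$ with $\int q(\xi,a)v\cdot v\,\gamma(da|\xi)=0$. Then $q(\xi,a)v=0$ for $\gamma(\cdot|\xi)$-almost every $a$. By nondegeneracy, at most one admissible action has this property.

Together with (b), this shows that $\gamma(\cdot|\xi)=\delta_{\phi(\xi)}$ on a Borel set of full measure, with $\phi$ Borel and admissible there. Put $\phi=\phi_0$ elsewhere. ∎

The sets $\mathcal C(g,\alpha)$ need not be compact, but they contain enough measures of finite index. The next result is an integral representation of the type given in [32].

**Proposition 3.6.** *For every $\mu\in\mathcal C(g,\alpha)$ there is a measurable family $(\mu_y)_{y\in[0,1]}$ of measures of finite index in $\mathcal C(g,\alpha)$ such that $\mu=\int_0^1\mu_y\,dy$.*

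*Proof.* Choose a countable set $\mathcal T\subset C_c^\infty(\mathbf X)$ such that each test function is a $C^2$ limit of elements of $\mathcal T$ supported in a common compact set. For measures that integrate $V$, it suffices to check the characteristic equation on $\mathcal T$. By [22, Theorem 13.11], $\mathbf K$ carries a Polish topology, with the same Borel sets, for which $V$, $g$ and all the $\mathcal Lf$ with $f\in\mathcal T$ are continuous.

Put $U=V+|g|$. Choose increasing compact sets $K_j$, $j\ge1$, with $\mu(U\mathbf 1_{K_j^c})\le2^{-j}$. The function
$$H=U\Big(1+\sum_{j\ge1}\mathbf 1_{K_j^c}\Big)$$
is lower semicontinuous and $\mu$-integrable. If $\mu'(H)\le\mu(H)$, then $\mu'(U\mathbf 1_{K_j^c})\le\mu(H)/j$. The measures satisfying $\mu'(H)\le\mu(H)$ therefore form a weakly compact set, on which $U$ is uniformly integrable. On this set, integration of any continuous function bounded by a multiple of $U$ is weakly continuous.

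Consequently
$$\mathcal S=\{\mu'\in\mathcal C(g,\alpha):\mu'(H)\le\mu(H)\}$$
is convex, compact and metrizable. By Choquet's theorem, $\mu$ is the barycentre of a probability measure on the Borel set of extreme points of $\mathcal S$. This probability is the image of Lebesgue measure on $[0,1]$ under a Borel map $y\mapsto\mu_y$. The argument of Theorem 3.5(a), applied to $(g,H)$, shows that each $\mu_y$ has index at most $l+1$. ∎

## 4 Sufficiency of deterministic Markov policies

In this section we take $\kappa=1$ and $\nu=\delta_0\otimes\eta$. Given $\pi\in\mathbf\Pi$, choose a smooth function $c=c(t)\ge0$ growing so fast that $w(t)=\exp(-\int_0^tc)$ satisfies $\mu_\pi(wV)<\infty$. Since $(\partial_t+L)(wf)=w\mathcal Lf$, we have
$$w\mu_\pi\in\mathcal C(r/w,\mathcal R(\pi)).\tag{4.1}$$
Conversely, if $\mu\in\mathcal C(r/w,\mathcal R(\pi))$, then $\mu/w$ satisfies the hypotheses of Lemma 2.4. It is therefore the occupation measure of a policy with performance vector $\mathcal R(\pi)$.

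The following is our first main result. The idea of deducing the Markov property from extremality goes back to Borkar [7]; see also [4].

**Theorem 4.1.**

(a) *In an arbitrary model, every point of $\mathcal R(\mathbf\Pi)$ is attained by a policy for which $X$ is a Markov process and $\Lambda_t=\gamma(\cdot|t,X_t)$, where $\gamma$ is a Dirac mass wherever $q_\gamma$ is invertible.*

(b) *If the model is nondegenerate, then $\mathcal R(\mathbb D^M)=\mathcal R(\mathbf\Pi)$.*

*Proof.* Fix $\pi$. By (4.1) and Proposition 3.6, the set $\mathcal C(r/w,\mathcal R(\pi))$ contains a measure $\mu=m\otimes\gamma$ of finite index. By Theorem 3.5, after replacing $\gamma$ by $\delta_{\phi_0}$ on a null set, $\gamma$ has the property stated in (a). In case (b) we can take $\gamma=\delta_\phi$ for a selector $\phi$.

Lemma 2.4 gives a solution $\mathbb P$ of the martingale problem for $L_\gamma$, with occupation measure $\mu/w$ and performance vector $\mathcal R(\pi)$. Let $m_t$ be its marginals. It remains to make $X$ Markov without changing them.

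Let $\mathcal V$ be the vector space of weakly continuous curves $(\zeta_t)_{t\ge0}$ of signed measures such that $|\zeta_t|\le Cm_t$ for some constant $C$ and
$$\zeta_t(f)=\int_0^t\zeta_s(L_\gamma f)\,ds\qquad(f\in C_c^\infty(\mathbb R^n)).$$
The density of $dt\,\zeta_t$ with respect to $dt\,m_t$ belongs to $\mathcal N(\mu)$, and by continuity it determines $\zeta$. Hence $\mathcal V$ is finite-dimensional.

For $\zeta\ne0$, let $t(\zeta)=\inf\{t:\zeta_t\ne0\}$. By continuity, and since $\zeta_0=0$, we have $\zeta_{t(\zeta)}=0$. Curves with distinct values of $t(\zeta)$ are linearly independent. These values therefore form a finite set $F$.

Cut $\mathbb R_+$ at the points of $F$, and concatenate the restrictions of $\mathbb P$ to the resulting intervals as in Lemma 2.4. The new law solves the same martingale problem and has the same marginals. Under it, past and future are conditionally independent given the present at each time in $F$. We now work under this law, with the natural filtration $(\mathcal F_t)$ of $X$.

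Let $s\ge0$, and let $Y$ be bounded and $\mathcal F_s$-measurable with $\mathbb E[Y|X_s]=0$. Define $\zeta_t=0$ for $t\le s$ and $\zeta_t(f)=\mathbb E[Yf(X_t)]$ for $t\ge s$. The martingale property shows that $\zeta\in\mathcal V$.

Suppose that $\zeta\ne0$, and put $t_0=t(\zeta)$. Then $t_0\in F$, $t_0\ge s$, and $\mathbb E[Y|X_{t_0}]=0$. Conditional independence at $t_0$ gives, for $t\ge t_0$,
$$\zeta_t(f)=\mathbb E\big[Y\,\mathbb E[f(X_t)|X_{t_0}]\big]=0 ,$$
a contradiction. So $\mathbb E[Yf(X_t)]=0$ for all such $Y$ and all $t\ge s$. This means that $\mathbb E[f(X_t)|\mathcal F_s]=\mathbb E[f(X_t)|X_s]$, which is the Markov property. ∎

A deterministic feedback cannot in general match infinitely many criteria, since these may determine the kernel $\gamma$. An ordinary control can. The next theorem replaces the approximation in the chattering lemma by an equality.

**Theorem 4.2.** *If the model is nondegenerate, then for every $\pi\in\mathbf\Pi$ there is an ordinary policy $\pi'$ with $\mu_{\pi'}=\mu_\pi$. In particular, $X_t$ has the same law under $\pi$ and $\pi'$ for every $t$.*

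*Proof.* By Proposition 3.6 and Theorem 3.5(c), $w\mu_\pi=\int_0^1\mu_y\,dy$, where each $\mu_y\in\mathcal C$ is deterministic. Add $y$ to the state as an extra coordinate, with zero drift and zero volatility. Let it be initially uniform on $[0,1]$ and independent of $X_0$.

The measure $dy\,\mu_y/w$ satisfies the hypotheses of Lemma 2.4 for the enlarged model. Let $\gamma(da|t,x,y)$ be its disintegration. For almost every $y$, the kernel $\gamma(\cdot|\cdot,\cdot,y)$ disintegrates $\mu_y$. Hence $\gamma$ has a version that is everywhere a Dirac mass at an admissible action. Lemma 2.4 now gives the required policy. The last assertion follows from the continuity of paths. ∎

The law of the whole path cannot be matched in general, because the quadratic variation reveals the averaged volatility.

Theorem 4.2 also applies to mean field games and mean field control problems without common noise, when the data depend on the law of $X_t$ or of $(X_t,A_t)$. Freeze the flow of laws of a relaxed solution. If the resulting model is nondegenerate, the theorem gives an ordinary control with the same flow and the same reward, hence an ordinary solution.

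We close the section by showing that the hypothesis is sharp.

**Proposition 4.3.** *Suppose that $\mathbf A(t,x)=\mathbf A$ and that $\sigma$ depends only on $a$. Then $\mathcal R(\mathbb D^M)=\mathcal R(\mathbf\Pi)$ holds for all choices of $b,\eta,r$ if and only if the model is nondegenerate.*

*Proof.* One implication is Theorem 4.1. For the other, suppose that $q(a_1)v=q(a_2)v=0$, with $a_1\ne a_2$ and $|v|=1$. Take $\eta=\delta_0$, $b(a_1)=v$, $b(a)=-v$ for $a\ne a_1$, and
$$r(t,x,a)=e^{-t}\big(\min(1,|v\cdot x|)+\mathbf 1_{\{a\notin\{a_1,a_2\}\}}\big).$$
The constant control $\frac12(\delta_{a_1}+\delta_{a_2})$ has performance $0$. An ordinary policy with performance $0$ would use only $a_1$ and $a_2$, and would satisfy $v\cdot X\equiv0$. But $v\cdot X$ would then be absolutely continuous with derivative $\pm1$ almost everywhere, which is impossible. ∎

If $n\ge2$ and $q\equiv I-vv^\top$ in this example, every policy has atomless marginals at all positive times. Thus atomlessness, which suffices in discrete time, does not suffice for diffusions.

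## 5 Sufficiency of deterministic stationary policies

Consider a discounted or $\Delta$-absorbing model, and take
$$\kappa=0,\qquad\nu=\eta,\qquad c=\lambda+\mathbf 1_\Delta .$$
We first show that deterministic solutions of the characteristic equation come from policies. Results of this kind for continuous generators are given in [4, 24]. The proof below covers Borel coefficients.

**Lemma 5.1.** *Let $\mu=m\otimes\delta_\phi\in\mathcal C$ satisfy $\mu(|r_0|)<\infty$. Then there is a policy in $\mathbb D$ with feedback $\phi$ and performance vector $\mu(r_0)$.*

*Proof.* *Step 1: introducing time.* Let $\mathcal E$ be the convex, weakly compact set of measures on $[0,\infty]\times\mathbb R^n$ with $x$-marginal $m$. For $f\in C_c^\infty(\mathbb R^{1+n})$, extended by zero at $t=\infty$, define
$$\Phi_f(\tilde m)=\tilde m(\partial_tf+\mathcal L_\phi f)+\eta(f(0,\cdot)).$$
This affine map is continuous on $\mathcal E$, because the coefficients can be approximated by continuous functions in $L^1_{\rm loc}(m)$. We claim that $\max_{\mathcal E}\Phi_f\ge0$.

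For $\varepsilon>0$, put
$$Z(x)=\int_0^\infty e^{-t-f(t,x)/\varepsilon}\,dt,\qquad F=-\varepsilon\log Z\in C_c^\infty(\mathbb R^n).$$
Let $\langle\cdot\rangle$ denote the average in $t$ under the probability density $e^{-t-f/\varepsilon}/Z$. Differentiation gives $\nabla F=\langle\nabla f\rangle$. It also shows that $\langle D^2f\rangle-D^2F$ is $1/\varepsilon$ times a covariance matrix, hence nonnegative definite. Jensen's inequality applied to $1/Z=\langle e^{f/\varepsilon}\rangle$ gives $F\ge\langle f\rangle$. Finally,
$$\langle1+\partial_tf/\varepsilon\rangle=e^{-f(0,\cdot)/\varepsilon}/Z\ge0 .$$
Together these facts yield $\langle\partial_tf+\mathcal L_\phi f\rangle\ge\mathcal L_\phi F-\varepsilon$. Integrating against $m$, we obtain
$$\max_{\mathcal E}\Phi_f\ge\eta(f(0,\cdot))-\eta(F)-\varepsilon\,m(\mathbb R^n).$$
As $\varepsilon\to0$, $F$ converges boundedly to $\inf_{t\ge0}f(t,\cdot)\le f(0,\cdot)$. This proves the claim.

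For any $f_1,\dots,f_J$, the image of $\mathcal E$ under $(\Phi_{f_1},\dots,\Phi_{f_J})$ is convex and compact. It contains $0$, since otherwise some linear combination $f$ of the $f_j$ would satisfy $\max_{\mathcal E}\Phi_f<0$. By compactness, all the $\Phi_f$ have a common zero. Its restriction $\tilde m$ to $\{t<\infty\}$ satisfies
$$\tilde m(\partial_tf+\mathcal L_\phi f)+\eta(f(0,\cdot))=0\qquad(f\in C_c^\infty(\mathbb R^{1+n})).\tag{5.1}$$

*Step 2: no mass is lost.* Let $m'\le m$ be the $x$-marginal of $\tilde m$, and put $\vartheta=m-m'$. Test (5.1) with $\psi(t/R)f(x)$, where $\psi\in C_c^\infty(\mathbb R)$ and $\psi(0)=1$, and let $R\to\infty$. This gives $m'(\mathcal L_\phi f)+\eta(f)=0$, so that $\vartheta(\mathcal L_\phi f)=0$ for all $f\in C_c^\infty(\mathbb R^n)$. Taking $f=\chi_R$ and using (2.2), we get $\vartheta(c)=0$.

In the discounted case this means that $\vartheta=0$. In the absorbing case it gives $\vartheta(\Delta)=0$ and $\vartheta(L_\phi f)=0$. If $\vartheta\ne0$, normalize it and apply Lemma 2.4 to $dt\,\vartheta(dx)\,\delta_{\phi(x)}(da)$, with initial law $\vartheta$. We obtain a controlled process whose marginals all equal $\vartheta$, which Definition 2.3 excludes. Hence $m'=m$ in both cases.

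*Step 3: the policy.* Define a measure $\bar m$ by
$$\bar m(h)=\int\Big[e^{\lambda t}h(t,x)+\mathbf 1_\Delta(x)\int_t^\infty h(s,x)\,ds\Big]\tilde m(dt,dx).$$
Recall that either $\Delta=\emptyset$ or $\lambda=0$, and that $L=0$ on $\Delta$. Equation (5.1) then shows that $\bar m\otimes\delta_\phi$ solves (2.1). By Lemma 2.4, it is the occupation measure of a controlled process with feedback $\phi$. Since $r_0=0$ on $\Delta$ and $m'=m$, this process is a policy with performance vector $\mu(r_0)$.

To make the state process Markov, apply Theorem 4.1 to the model whose only admissible action at $x$ is $\phi(x)$. ∎

We now obtain our second main result.

**Theorem 5.2** (The Feinberg–Piunovskiy Theorem for diffusions). *Let the model be nondegenerate, and either discounted or $\Delta$-absorbing. For every $\pi\in\mathbf\Pi$ such that*
$$\mu_\pi\big(e^{-\lambda t}\,V\,\mathbf 1_{\Delta^c}\big)<\infty,$$
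*there is a deterministic stationary policy with performance vector $\mathcal R(\pi)$.*

*In particular, if $V$ is bounded, then $\mathcal R(\mathbb D)=\mathcal R(\mathbf\Pi)$ in the discounted case. The same equality holds in the absorbing case if, in addition, every policy spends a finite expected time outside $\Delta$.*

*Proof.* Let $m_t$ be the law of $X_t$ under $\pi$, and let $\mu^\circ$ be the $(x,a)$-marginal of $e^{-\lambda t}\mathbf 1_{\Delta^c}\mu_\pi$. The martingale property gives
$$\lim_{t\to\infty}e^{-\lambda t}m_t(f)=\eta(f)+\mu^\circ(Lf-\lambda f)\qquad(f\in C_c^\infty(\mathbb R^n)).$$
If $\lambda>0$, the limit is zero, so $\mu^\circ\in\mathcal C$.

If $\lambda=0$, the identity shows that $m_t$ converges vaguely to a finite measure $m_\infty$. This measure is carried by $\Delta$, because $\Delta^c$ is open and $\int_0^\infty m_t(\Delta^c)\,dt<\infty$. Hence $\mu^\circ+m_\infty\otimes\delta_{\phi_0}\in\mathcal C$.

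In both cases $\mathcal C(r_0,\mathcal R(\pi))$ is nonempty. By Proposition 3.6 and Theorem 3.5(c), it contains a deterministic measure. Lemma 5.1 completes the proof. ∎

The same method applies to the occupation measures used for long-run average criteria.

**Theorem 5.3.** *Let the model be homogeneous and nondegenerate, and let $r_0(x,a)$ be a Borel function with values in $\mathbb R^d$. Let $\mu$ be a probability measure on $\mathbf K$ with $\mu(V+|r_0|)<\infty$ and $\mu(Lf)=0$ for all $f\in C_c^\infty(\mathbb R^n)$. Then there are a selector $\phi(x)$ and a controlled process with $\Lambda_t=\delta_{\phi(X_t)}$ such that the law of $X_t$ does not depend on $t$ and*
$$\mathbb E\,r_0(X_t,\phi(X_t))=\mu(r_0).$$

*Proof.* Take $\kappa=0$, $c=0$, $\nu=0$ and $g=(1,r_0)$. Proposition 3.6 and Theorem 3.5(c) give a measure $m\otimes\delta_\phi\in\mathcal C(g,\mu(g))$. Apply Lemma 2.4 to $dt\,m(dx)\,\delta_{\phi(x)}(da)$, with initial law $m$. ∎

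By Theorem 4.1, any existence theorem for optimal relaxed controls in a nondegenerate model now yields an optimal deterministic feedback. We finish with a version that needs no continuity of the coefficients in the state.

**Theorem 5.4.** *Consider either a model with finite horizon $T$ and bounded continuous terminal reward, or a discounted model, for which we put $T=\infty$. Assume the following for $t<T$:*

- *$\mathbf A(t,x)=\mathbf A$ is a compact metric space;*
- *$b$, $\sigma$ and $r$ are bounded, Borel, and continuous in $a$;*
- *$q\ge\varepsilon I$ for some $\varepsilon>0$.*

*Then $\mathcal R(\mathbb D^M)=\mathcal R(\mathbf\Pi)$, and this set is convex and compact. Consequently, let $J:\mathbb R^d\to\mathbb R$ be upper semicontinuous and $F\subset\mathbb R^d$ closed. If the problem*
$$\text{maximize }J(\mathcal R(\pi))\quad\text{over }\pi\in\mathbf\Pi\text{ with }\mathcal R(\pi)\in F$$
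*is feasible, it has a deterministic Markov solution. In the discounted case it has a deterministic stationary solution.*

*Proof.* By Theorems 4.1 and 5.2, it suffices to show that the bounded set $\mathcal R(\mathbf\Pi)$ is convex and closed. Convexity follows from the linearity of (2.1) and Lemma 2.4.

Let $(\pi_k)$ be a sequence of policies. Since the coefficients are bounded, the probability measures $e^{-t}\mu_{\pi_k}$ are tight. Along a subsequence they converge weakly to a measure $e^{-t}\bar\mu$. All these measures have time marginal $e^{-t}dt$. Hence their restrictions to time intervals also converge, and $\bar\mu$ is carried by $\mathbf K$.

Fix a finite $S\le T$. Krylov's estimate for Itô processes with bounded, uniformly elliptic coefficients [23, Chapter 2] gives
$$\mu_{\pi_k}\big(h\,\mathbf 1_{\{t<S\}}\big)\le C_S\|h\|_{L^{n+1}}$$
for every Borel function $h(t,x)\ge0$, with $C_S$ independent of $k$. The same bound then holds for $\bar\mu$.

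Now take a bounded function that is Borel in $(t,x)$ and continuous in $a$. By the Scorza-Dragoni and Tietze theorems, it agrees with a continuous function having the same bound, except for $(t,x)$ in a set of arbitrarily small Lebesgue measure. By Krylov's estimate, its integral over $\{t<S\}$ against $\mu_{\pi_k}$ therefore converges to its integral against $\bar\mu$.

On $\{t\ge T\}$, the relevant integrands are continuous except at finitely many times. In the discounted case, the tails of the reward integrals are uniformly small. We conclude that $\bar\mu$ solves (2.1) and that $\mathcal R(\pi_k)\to\bar\mu(r)$ along the subsequence. By Lemma 2.4, $\bar\mu(r)\in\mathcal R(\mathbf\Pi)$. ∎
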